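# Thin shear layers generate three-dimensional diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localized Shear Induced Dispersion (LSID) was proposed by Smith, Rudman, Lester and Metcalfe, on numerical evidence, as a route to three-dimensional (3D) transport in 2-action flows. Here it is proved for a family of volume-preserving maps that contains their model. As the width $\delta$ of the shear layer tends to zero, averages over infinitely long orbits converge to volume averages. For a layer with compact support, the two actions converge to a non-degenerate Brownian motion over as many as $\delta^{-1-c}$ periods. For the original Gaussian layer we find the limiting process and the exact diffusivity of each action. We also show that shear of amplitude $a$ fully randomizes encounters with this layer if and only if $a/\delta^2\to\infty$.

> A tracer that crosses a thin layer of strong shear lands on a new streamline. Simulations suggest that repeated crossings carry it throughout a 3D domain, but the jumps are deterministic and could in principle cancel. We show that the outcome depends on the ratio of the jump size to the square of the layer width. When this ratio is small the jumps largely cancel. When jumps of fixed size act in a thin enough layer, most tracers explore essentially the whole domain, whether the shear is smooth or discontinuous.

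## I. Introduction

Tracers in a 2-action flow follow closed streamlines, so mixing requires a mechanism that moves them in both transverse directions. Resonance Induced Dispersion is one such mechanism [1,2]. Smith *et al.* [3] identified another, LSID, in which a localized shear displaces tracers between streamlines. They computed orbits that appear to fill 3D regions and posed two questions. How sharp must the shear be? Do the rate and type of dispersion depend on its smoothness? LSID is reviewed in Ref. [4], but to our knowledge no proof that it produces 3D transport has been given.

The closest rigorous work concerns small scatterers. Marklof and Strömbergsson [5] derived the kinetic limit of the periodic Lorentz gas, in which successive impact parameters form a Markov chain (see also Refs. [6,7]). Its long-time behaviour is treated in Ref. [8], and joint limits for dispersing billiards in Ref. [9]. Marklof [10] applied the kinetic theory to kicked Hamiltonians. There the kick has compact support, is an invertible function of the impact parameter and does not depend on the momentum, and time is limited to a bounded number of mean collision times. Blumenthal, De Simoi and Zhang [11] proved a central limit theorem for the single action of the strongly kicked standard map. None of these results covers the LSID model, in which one angle drives two actions through non-monotone kicks that do not commute.

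In this study we prove that LSID gives 3D transport in the limit of a thin layer, and answer both questions in that limit. We use the three-gap parametrization of Caglioti and Golse [6], the counting method of Boca and Zaharescu [7], and conditioning on expanding curves in the manner of Dolgopyat's standard pairs [11,12].

## II. LSID in a thin layer

Define the area-preserving kick $K_s(\mathbf I)=(I_1',I_2')$ by

$$I_1'=I_1+a_1s\,g_1(I_2),\qquad I_2'=I_2+a_2s\,g_2(I_1'),\tag{1}$$

where $a_{1,2}\ge0$ and $g_{1,2}$ are positive, non-constant, analytic functions of period 1. We study the map

$$\mathbf I_{n+1}=K_{f(w_n)}(\mathbf I_n),\qquad \theta_{n+1}=\theta_n+\Omega(\mathbf I_{n+1})\bmod 1,\tag{2}$$

with $w_n=(\theta_n-\tfrac12)/\delta$ and $\Omega(\mathbf I)=(I_1+I_2)/2$. Two kinds of profile are considered.

- **Gaussian layer:** $f(w)=3(2\pi)^{-1/2}e^{-9w^2/2}\tanh(kw)$ with $0<k\le\infty$. The case $k=\infty$ is a discontinuous shear. With $g_{1,2}(x)=1+\tfrac12\sin2\pi x$ this is the model of Ref. [3].
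- **Confined layer:** $f$ is odd and vanishes for $|w|\ge W$, with $W$ fixed. On $[-W,W]$ it consists of finitely many pieces, each analytic up to its endpoints and with only non-degenerate critical points. Examples are a truncated Gaussian layer and a linear shear band.

The map preserves volume on $M=\mathbb T^2\times\mathbb R/\mathbb Z$, where $\mathbb T^2=(\mathbb R/2\mathbb Z)^2$. Initial points are uniformly distributed, $\langle\cdot\rangle$ is the volume average, and displacements are measured in $\mathbb R^2$. Put

$$a=a_1+a_2,\qquad \kappa=a/\delta^2,\qquad \sigma^2=\int f^2\,dw .$$

**Theorem 1 (3D transport).** *Fix $a_1,a_2>0$ and either kind of layer. For every continuous $\psi$ on $M$, the infinite-time average $\bar\psi$ satisfies $\|\bar\psi-\langle\psi\rangle\|_{L^2}\to0$ as $\delta\to0$. In particular, for each $r>0$ and all small $\delta$, all but a volume fraction $r$ of the orbits pass within distance $r$ of every point of $M$.*

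**Theorem 2 (diffusion).** *Fix $a_1,a_2>0$ and let $\delta\to0$.*

*(a) For a confined layer there are $c_0>0$ and a positive definite matrix $D$ with the following property. If $T\to\infty$ and $T\le\delta^{-c_0}$, then $(\mathbf I_{\lfloor tT/\delta\rfloor}-\mathbf I_0)/\sqrt T$, $0\le t\le1$, converges in law to Brownian motion with covariance $2Dt$.*

*(b) For a Gaussian layer, $\mathbf I_{\lfloor t/\delta\rfloor}$ converges in law to the Markov process $\mathbf J_t$ with generator*

$$\mathcal L\psi=\int_{\mathbb R}\big(\psi\circ K_{f(w)}-\psi\big)\,dw.\tag{3}$$

*As $t\to\infty$, $(\mathbf J_t-\mathbf J_0)/\sqrt t$ converges to a centred Gaussian with positive definite covariance $2D$, and*

$$D_{ii}=\tfrac12a_i^2\langle g_i^2\rangle\sigma^2,\qquad i=1,2.\tag{4}$$

For the threshold we let the amplitudes depend on $\delta$ and write $S_n=\sum_{l<n}f(w_l)$. If $a\to0$, the displacement of $I_i$ after $n=\lfloor t/\delta\rfloor$ periods is $a_i(g_iS_n+o(1))$ in probability, with $g_i$ evaluated at the initial point.

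**Theorem 3 (sharpness threshold).** *Consider a Gaussian layer with bounded amplitudes and let $\delta\to0$.*

*(a) The points $(\delta n,w_n)$ converge to a Poisson process of unit intensity on $[0,\infty)\times\mathbb R$ if and only if $\kappa\to\infty$. In that case $S_{\lfloor t/\delta\rfloor}$ converges to a centred Lévy process with variance $\sigma^2t$.*

*(b) If $\kappa\to0$, then for all $t\ge2$ and $R\ge1$,*

$$\limsup_{\delta\to0}\Pr\big(|S_{\lfloor t/\delta\rfloor}|>R\big)\le\begin{cases}C/R,&k<\infty,\\ C\ln t/R,&k=\infty,\end{cases}$$

*where $C$ depends only on $k$.*

Below, $C$ and $c$ are positive constants independent of $\delta$, and $\delta$ is small. Volume preservation gives

$$\mathbb E\,\#\{n\le N:(w_n,\mathbf I_n)\in\mathcal A\}\le(N+1)\,\delta\,|\mathcal A|,\tag{5}$$

where $|\mathcal A|$ is measured by $dw$ times normalized area. The same holds with $\mathbf I_{n+1}$ in place of $\mathbf I_n$.

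### A. Returns to the layer

In Secs. II A and II B the amplitudes are bounded and $\kappa\to\infty$. We follow orbits for $N=\lfloor2T/\delta\rfloor$ periods and use four small scales related by $\epsilon_{i+1}=\epsilon_i^{100}$.

- For a Gaussian layer, $T\ge1$ is fixed, $W$ is defined by $\kappa e^{-9W^2/2}=1$, $\Delta=W^{-1/2}$ and $\epsilon_4=e^{-\sqrt W}$.
- For a confined layer, $\epsilon_4=\kappa^{-1/8}$, $\Delta=\epsilon_1$, and $T\to\infty$ with $T\le\epsilon_1^{-\beta/2}$. The constant $\beta\in(0,1/50]$ is fixed in Sec. II B.

In both cases $WT\to\infty$, $WT\le C\epsilon_1^{-1/100}$ and $T\Delta\to0$. The *layer* is the region $|w|<W$. Its width in $\theta$ is $h=2W\delta\le\epsilon_4$.

First consider a rigid rotation by an irrational $\omega$. There is a unique pair of fractions $p/q<\omega<p'/q'$ with $p'q-pq'=1$ for which

$$A=(q\omega-p)/h,\qquad B=(p'-q'\omega)/h$$

satisfy $\max(A,B)<1\le A+B$. Put $u=hq$, $v=hq'$, and rescale the layer to $0\le Y<1$. Slater's three-gap theorem [13] states that the first return occurs at $Y'$ after $\tau/h$ periods, where

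$$(Y',\tau)=\begin{cases}(Y+A,\ u),&Y<1-A,\\(Y+A-B,\ u+v),&1-A\le Y<B,\\(Y-B,\ v),&Y\ge B.\end{cases}\tag{6}$$

Since $uB+vA=1$, the average of $\tau$ over $Y$ is 1.

We encode these data by $\xi(\omega)=(\ln u,\ln(v/u),z)$ with $z=vA\in(0,1)$, so that $A=z/v$ and $B=(1-z)/u$. Let $\mathcal D$ be the set of $\xi$ with $0<z<1$ and $\max(A,B)<1\le A+B$. It carries the probability measure

$$d\nu=\frac6{\pi^2}\,d\xi=\frac6{\pi^2}\frac{dA\,dB\,dz}{AB}.\tag{7}$$

Iterating eq. (6) with independent $\xi_j$ of law $\nu$ gives a Markov chain $Y_j$ with flight times $\tau_j$. For $x=Y'-Y>0$ and $\mu=\max(Y,1-Y')$, the first two branches give the transition density

$$\rho(Y,Y')=\frac6{\pi^2}\left[-\frac{\ln(1-x)}x+\int_\mu^{1-x}\frac{dB}{B(B+x)}\right]=\frac{6}{\pi^2x}\ln\Big(1+\frac x\mu\Big).\tag{8}$$

The reflection $Y\mapsto1-Y$, $A\leftrightarrow B$ shows that $\rho$ is symmetric. This is the known Lorentz gas kernel [5,6]. It is continuous on $[0,1]\times[\frac14,\frac34]$, and $\rho\ge6/\pi^2$ because $\mu+x\le1$.

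The chain therefore couples to a stationary, uniformly distributed copy within a geometric time. Also $\tau_j\le u_j+v_j$, whose law does not depend on $Y_0$. Hence the weak law of large numbers holds, uniformly in $Y_0$, for $\tau_j$ and for bounded functions of $(Y_j,\xi_j)$.

We need to know that $\xi(\omega)$ has approximately the law $\nu$ on very short frequency intervals. Divide $\xi$-space into cubes of side $\epsilon_2$. A cube is *admissible* if it lies in $\mathcal D\cap\{\epsilon_1\le u,v\le1/\epsilon_1\}$. The *label* of $\xi$, or of the corresponding $\omega$, is its admissible cube, and is blank if there is none. Let $Q=\lfloor\epsilon_3/h\rfloor$. A gap between consecutive Farey fractions of order $Q$ is *typical* if both denominators are at least $\epsilon_1Q$.

**Lemma 1.** *The blank label has $\nu$-measure $O(\epsilon_1^{1/2})$, and the atypical gaps have total length $O(\epsilon_1)$. In each typical gap, the fraction of frequencies labelled by a given admissible cube $\mathcal C$ is $\nu(\mathcal C)(1+O(\epsilon_2))$.*

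*Proof.* A point with $A,B,z\in[2\epsilon_1,1-2\epsilon_1]$ and $A+B\ge1+2\epsilon_1$ lies in an admissible cube. By eq. (7) the remaining points have measure $O(\epsilon_1\ln(1/\epsilon_1))$. The two denominators of a gap sum to more than $Q$, so a gap with a denominator $q<\epsilon_1Q$ has length at most $2/(qQ)$. There are at most $2q$ such gaps for each $q$, which gives the second claim.

Now let $G=(p_1/q_1,p_2/q_2)$ be typical, and let $\mathcal C$ prescribe $u\in[u_0,u_0e^{\epsilon_2}]$ and $v/u\in[r_0,r_0e^{\epsilon_2}]$. The relevant pairs have $q,q'>Q$, so each lies inside a single gap. Those inside $G$ are

$$(p,q)=x(p_1,q_1)+l(p_2,q_2),\qquad(p',q')=x'(p_1,q_1)+l'(p_2,q_2),$$

with positive integers satisfying $xl'-x'l=1$. We have

$$|q'/q-l'/l|=q_1/(lq)\le\epsilon_3/\epsilon_1 ,$$

which is less than $\epsilon_2$ times the length of the prescribed range of $v/u$. The number of pairs is thus bounded above and below by counts of solutions of $xl'\equiv1\pmod l$ in rectangles. For $l\le L=u_0/(hq_2)$ the sides have lengths $\epsilon_2u_0/(hq_1)$ and $\epsilon_2r_0l<l$, up to factors $1+O(\epsilon_2)$. For $L<l\le Le^{\epsilon_2}$ the first side is shorter, and larger $l$ do not occur.

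We use two standard estimates (Lemmas 1 and 2 of Ref. [7]), in which $\varphi$ is Euler's function. First, $\sum_{l\le L}\varphi(l)/l=6L/\pi^2+O(\ln L)$. Second, a rectangle with sides $X,X'<l$ contains $\varphi(l)XX'/l^2+O(l^{3/4})$ solutions of the congruence.

Cut each rectangle into pieces with sides shorter than $l$. Both $L$ and the first side are $O(\epsilon_1^{-2}\epsilon_3^{-1})$, and $L\ge\epsilon_1/\epsilon_3$. Summing over $l$ gives

$$\frac6{\pi^2}\,\frac{\epsilon_2^2u_0^2r_0|G|}{h^2}\,(1+O(\epsilon_2))+O\big((\epsilon_1^2\epsilon_3)^{-7/4}\big)$$

pairs, where $|G|=1/(q_1q_2)$. The main term is at least $c\epsilon_1^2\epsilon_2^2\epsilon_3^{-2}$, so the last error is absorbed in the factor $1+O(\epsilon_2)$. Since $d\omega=h^2dz/(uv)$, each pair contributes an interval of length $\epsilon_2h^2/(uv)$. These intervals are disjoint, and their total length is $(6/\pi^2)\epsilon_2^3|G|(1+O(\epsilon_2))$. ∎

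### B. Loss of memory between returns

Let $n_0<n_1<\cdots$ be the times at which an orbit of eq. (2) visits the layer. Put $y_j=w_{n_j}$ and $\omega_j=\Omega(\mathbf I_{n_j+1})$. We show that each kick spreads $\omega_j$ over many Farey gaps.

Write $\partial_s\Omega(K_s\mathbf I)=a\lambda(s,\mathbf I)$, so that

$$2a\lambda=a_1g_1(I_2)\big(1+a_2s\,g_2'(I_1')\big)+a_2g_2(I_1').$$

The function $\lambda$ is uniformly Lipschitz for bounded $s$, it is analytic in $s$, and $\lambda(0,\mathbf I)\ge c$. The parameters $(\mathbf I,a,a_1/a)$ range over a compact set, so its zeros in $s$ have uniformly bounded order. Small values of $\lambda(f(w),\mathbf I)$ require $|f(w)|\ge c$, and the critical points of $f$ are non-degenerate. Hence, for some $\beta\in(0,1/50]$,

$$\big|\{(w,\mathbf I):|\lambda(f(w),\mathbf I)|<2\epsilon_1\}\big|\le C\epsilon_1^\beta.\tag{9}$$

Let $Z$ be the finite set consisting of $0$ and the critical and break points of $f$. Then

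$$\kappa|f'(w)|\ge\epsilon_4^{-7},\qquad|f''(w)/f'(w)|\le\epsilon_1^{-2}\tag{10}$$

whenever $|w|\le W-\Delta$ and $\operatorname{dist}(w,Z)\ge\epsilon_1$. For a confined layer this follows from $|f'|\ge c\operatorname{dist}(w,Z)$. For a Gaussian layer, $f'/f=2k/\sinh(2kw)-9w$ has slope at most $-9$ on $w>0$, the first term being absent when $k=\infty$. So $|f'|\ge c\epsilon_1e^{-9w^2/2}$ and $|f''|\le CW^2e^{-9w^2/2}$, while $\kappa e^{-9w^2/2}\ge\epsilon_4^{-8}$.

Divide the $w$-axis into *cells* of length $\epsilon_3$. Call an orbit *regular* if the following hold for all $n\le N$ and all $n_j\le N$.

1. The point $w_n$ is more than $2\Delta$ from $\pm W$ and $\pm1/(2\delta)$, and more than $2\epsilon_1$ from $Z$. Each $y_j$ is more than $\epsilon_3^2$ from the ends of its cell.
2. $|\lambda(f(w_n),\mathbf I_n)|\ge2\epsilon_1$.
3. The label is constant and not blank within distance $\delta^2\epsilon_3^{1/2}$ of $\omega_j$.
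4. The kicks outside the layer are weak:
$$\kappa\sum_{n\le N,\ |w_n|>W}\ \sup_{|w-w_n|\le\Delta}\big(|f(w)|+|f'(w)|\big)\le\epsilon_4 .$$

By eq. (5), condition 1 fails with probability $O(T\Delta+WT\epsilon_1)$. By eqs. (5) and (9), condition 2 fails with probability $O(T\epsilon_1^\beta)$. Labelled frequencies form intervals of length at least $\epsilon_1^2\epsilon_2h^2$, so Lemma 1 shows that condition 3 fails with probability $O(WT\epsilon_1^{1/2})$. Given condition 1, the sum in condition 4 vanishes for a confined layer. For a Gaussian layer its expectation on that event is at most $C\kappa e^{-9(W+\Delta)^2/2}\le C\epsilon_4^9$. Thus orbits are regular with probability tending to 1.

By condition 4, between visits a regular orbit stays within $CT\epsilon_4$, in $w$, of the rigid rotation by $\omega_j$. By condition 1 the two enter the layer at the same time. Up to time $N$, therefore, eq. (6) with $\xi=\xi(\omega_j)$ gives the next visit time exactly and its position to within $CT\epsilon_4$. In particular, condition 3 gives

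$$t_j:=\delta(n_{j+1}-n_j)\ge\epsilon_1/(2W)\ge\epsilon_1^2 .$$

The $j$th *record* of an orbit lists $n_i$ and the cell of $y_i$ for $i\le j$, and the label of $\omega_i$ for $i<j$, omitting visits after $N$. For fixed $\mathbf I_0$, let $\Gamma_j$ be the connected component containing $\theta_0$ of the initial angles with the same $j$th record. By piecewise analyticity these components form finite partitions, which refine as $j$ increases.

**Lemma 2.** *Suppose the orbit is regular and $n_j\le N$. Then $y_j$ and $\mathbf I_{n_j}$ vary by at most $\epsilon_3$ on $\Gamma_j$. Given $\mathbf I_0$ and $\Gamma_j$, the density of $\omega_j$ is within a factor $1+O(\epsilon_2)$ of uniform on a real interval of length at least $\delta^2\epsilon_4^{-5}$.*

*Proof.* We show by induction that $y_j$ maps $\Gamma_j$ monotonically onto a whole cell, that $dy_j/d\theta_0$ is constant up to a factor $(1+C\epsilon_3^{1/2})^{j+1}$, and that

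$$|d\mathbf I_{n_j}/dy_j|\le\delta^2\epsilon_1^{-4}.\tag{11}$$

Assume this for $j$. Differentiating the kick gives

$$\delta^{-2}\,d\omega_j/dy_j=\kappa\lambda f'(y_j)+O(\epsilon_1^{-4}).\tag{12}$$

Across the cell $\lambda$ changes by $O(\epsilon_3)$, so $|\lambda|\ge\epsilon_1$. By eq. (10), the right side of eq. (12) has modulus at least $\epsilon_4^{-6}$ and is constant up to a factor $1+O(\epsilon_3^{1/2})$.

Suppose $n_{j+1}\le N$, and parametrize $\Gamma_j$ by $\zeta=\omega_j/\delta^2$. Put $\mathbf U_n=\delta^{-2}d\mathbf I_n/d\zeta$ and $V_n=dw_n/d\zeta$. Equations (11) and (12) give

$$|V_{n_j}|\le\epsilon_4^6,\qquad|\mathbf U_{n_j+1}|\le C/\epsilon_1,\qquad\Omega(\mathbf U_{n_j+1})=1 .$$

Differentiating eq. (2) gives

$$V_{n+1}=V_n+\delta\,\Omega(\mathbf U_{n+1}),\qquad|\mathbf U_{n+1}-\mathbf U_n|\le C\kappa\,(|f|+|f'|)(w_n)\,(|\mathbf U_n|+|V_n|).\tag{13}$$

As long as the positions stay within $\Delta$ of those of the regular orbit, condition 4 and induction on $n$ yield

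$$|\mathbf U_n-\mathbf U_{n_j+1}|\le\epsilon_4^{1/2},\qquad V_n=V_{n_j}+\delta(n-n_j)\big(1+O(\epsilon_4^{1/2})\big)\tag{14}$$

for $n_j<n\le n_{j+1}$.

Now vary $\zeta$ by up to $2\epsilon_3/t_j$ from its value on the regular orbit. Then $y_j$ moves by less than $\epsilon_3^2$ and $\omega_j$ by less than $\delta^2\epsilon_3^{1/2}$, so the cell and label are unchanged. By eq. (14) the later positions move by at most $4\epsilon_3<\Delta$. By continuity, eq. (14) holds on this whole range and $n_{j+1}$ is constant there.

Since $V_{n_{j+1}}=t_j(1+O(\epsilon_4^{1/2}))$, the point $y_{j+1}$ moves by more than $\epsilon_3$ in each direction and covers its cell with the claimed distortion. Also $|d\mathbf I_{n_{j+1}}/dy_{j+1}|\le C\delta^2/(\epsilon_1t_j)$, which implies eq. (11) for $j+1$. The case $j=0$ follows from eq. (13) in the same way, with parameter $\zeta=w_0$ and initial values $\mathbf U_0=0$, $V_0=1$.

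Finally $j\le2T/\epsilon_1^2$, so the accumulated distortion is $1+O(\epsilon_2)$. The lemma follows from eqs. (11) and (12). ∎

**Proposition 1.** *Let $m=\lceil3WT\rceil$. On an extension of the probability space there is a filtration $\mathcal G_j$, with $\mathbf I_0$ and $Y_0$ measurable for $\mathcal G_0$, and there are $\mathcal G_{j+1}$-measurable variables $\xi_j$ of law $\nu$, independent of $\mathcal G_j$, with the following property. Let $(Y_j,\tau_j)$ be the resulting chain (6) and $y_j^*=W(2Y_j-1)$. With probability tending to 1, the orbit is regular and, uniformly for $j\le m$,*

$$|y_j-y_j^*|\le\epsilon_1,\qquad|h(n_{j+1}-n_j)-\tau_j|\le\epsilon_1,\qquad\delta n_j=\frac j{2W}+o(T),\tag{15}$$

*and $\mathbf I_{n_j}$ is within $\epsilon_3$ of a $\mathcal G_j$-measurable vector.*

*Proof.* Call $\Gamma_j$ good if $n_j\le N$ and the conclusion of Lemma 2 holds. A typical gap is shorter than $\delta^2/\epsilon_4$, so on a good $\Gamma_j$ the partly covered typical gaps carry probability $O(\epsilon_4)$. By Lemma 1, the total variation distance between the conditional law of the label of $\omega_j$ and the law of the label under $\nu$ is at most

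$$C\epsilon_2+C\Pr(\omega_j\text{ lies in an atypical gap}\mid\mathbf I_0,\Gamma_j).$$

By eq. (5), the expectations of these bounds sum over $j\le m$ to $O(WT\epsilon_1)$.

At each step, use independent auxiliary randomness to couple the two labels maximally, given $\mathbf I_0$ and $\Gamma_j$. Then draw $\xi_j$ from $\nu$ conditioned on its label. Let $\mathcal G_j$ be generated by $\mathbf I_0$, $\Gamma_j$ and the auxiliary variables of earlier steps. This gives the stated independence and measurability. Take $y_0^*$ to be the midpoint of the cell of $y_0$, or $0$ if this is undefined or outside the layer.

With probability tending to 1, the orbit is regular and the labels agree for all $j\le m$ with $n_j\le N$. By eq. (7), the probability that some $Y_j$ with $j\le m$ lies within $\epsilon_1$ of $1-A_j$ or $B_j$ is $O(m\epsilon_1^{1/2})$. Exclude this event too. Within an admissible cube, $A,B,u,v$ vary by $O(\epsilon_2/\epsilon_1)$. Inductively, the orbit and the chain use the same branch of eq. (6), and their accumulated errors are $O(m\epsilon_2/\epsilon_1)\le\epsilon_1^2$.

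The first visit satisfies $hn_0\le u+v$, evaluated at the uniformly distributed frequency $\Omega(\mathbf I_0)$. This bound is tight by Lemma 1, so $\delta n_0=o(T)$ in probability. The law of large numbers for $\tau_j$ gives the last estimate in eq. (15). It also keeps $n_{m+1}$ below $N$, so the induction runs to the end. The statement about $\mathbf I_{n_j}$ is part of Lemma 2. ∎

### C. Mixing by streamline jumps

A single kick moves the actions along a curve. Two kicks move them over an area.

Fix $a_1,a_2>0$. Choose a compact interval $\Lambda$, of positive length, inside the image of a monotone piece of $f$. The image of $dw$ under $f$ then dominates $c\,ds$ on $\Lambda$. Define

$$\Pi\psi=|\Lambda|^{-1}\int_\Lambda\psi\circ K_s\,ds .$$

**Lemma 3.** *(a) On functions of mean zero on $\mathbb T^2$, $\|\Pi^n\|\le Ce^{-cn}$ in both the supremum and $L^2$ norms. (b) A measurable function $\Psi$ on $\mathbb R^2$ with $\Psi\circ K_s=\Psi$ almost everywhere, for almost every $s\in\Lambda$, is almost everywhere constant.*

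*Proof.* By eq. (1), the ratio of the two components of $(DK_s)^{-1}\partial_sK_s(\mathbf I)$ is

$$\frac{a_1g_1(I_2)}{a_2\,g_2(I_1+a_1s\,g_1(I_2))}-a_1s\,g_1'(I_2).$$

As a function of $s$ this is a non-constant periodic function plus a linear one, so it is analytic and non-constant. Also $\partial_sK_s\ne0$. Hence, for every $\mathbf I$, the map $(s,s')\mapsto K_{s'}K_s\mathbf I$ has non-zero Jacobian almost everywhere on $\Lambda^2$.

Apply the inverse function theorem on a compact subset of $\Lambda^2$ of nearly full measure. It shows that the kernel $\Pi^2(\mathbf I,\cdot)$ is absolutely continuous and depends continuously on $\mathbf I$ in total variation. So $\Pi^2$ maps bounded functions to continuous ones and is compact on $C(\mathbb T^2)$.

Suppose $\psi$ is continuous and $\Pi\psi=\alpha\psi$ with $|\alpha|=1$. Strict convexity of the $L^2$ norm forces $\psi\circ K_s=\alpha\psi$ for all $s\in\Lambda$. Then each value $\alpha^2\psi(\mathbf I)$ is taken on a set of positive area. Thus $\psi$ has countable range and is constant. It follows that the spectral radius on functions of mean zero is less than 1. Interpolating $\Pi^n-\langle\cdot\rangle$ between $L^\infty$ and $L^1$ completes (a).

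In (b), $\arctan\Psi=\Pi^2\arctan\Psi$ has a continuous version, and the same countable-range argument applies. ∎

To prove Theorem 1 it suffices to treat non-constant Fourier modes. Let $\mathcal A_n\psi$ be the average over the first $n$ iterates. Since $\bar\psi$ is the orthogonal projection of $\mathcal A_n\psi$ onto the invariant functions,

$$\|\bar\psi\|_{L^2}\le\|\mathcal A_n\psi\|_{L^2}\qquad\text{for every }n.\tag{16}$$

For a mode that depends on $\theta$, fix $n$ and let $\delta\to0$. The kicks tend to zero in probability and $\Omega(\mathbf I_0)$ is uniform modulo 1, so the right side tends to $n^{-1/2}$. As $n$ is arbitrary, $\bar\psi\to0$. Smooth functions $\psi(\mathbf I)$ of mean zero are treated in the next two subsections. The last sentence of Theorem 1 follows by applying the first to finitely many bump functions.

### D. LSID in a confined layer

Consider the chain on $\mathbb T^2\times[0,1)$ with operator

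$$\mathcal P\psi(\mathbf I,Y)=\int_0^1\rho(Y,Y')\,\psi(K_{f(y)}\mathbf I,Y')\,dY',\qquad y=W(2Y-1).$$

It preserves the uniform measure. Since $\rho\ge6/\pi^2$, its $(n+1)$-step kernel dominates $c^{n+1}\,\Pi^n(K_{f(y)}\mathbf I,\cdot)\otimes dY'$. By Lemma 3, for a fixed large $n$ any two of these kernels have a uniformly positive overlap. Therefore $\|\mathcal P^n\psi\|_\infty\le Ce^{-cn}\|\psi\|_\infty$ when $\langle\psi\rangle=0$.

The true orbit need not stay close to one trajectory of this chain, because errors in $\mathbf I$ can grow exponentially. We instead use a martingale decomposition [14] that involves only one-step errors.

Let $\hat{\mathbf I}_j$ be the $\mathcal G_j$-measurable approximation to $\mathbf I_{n_j}$ from Proposition 1. There are no kicks between visits. By eq. (15) and condition 1, with probability tending to 1,

$$|\hat{\mathbf I}_{j+1}-K_{f(y_j^*)}\hat{\mathbf I}_j|\le C\epsilon_1\qquad(j<m).\tag{17}$$

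Whenever this fails, redefine $\hat{\mathbf I}_{j+1}$ as $K_{f(y_j^*)}\hat{\mathbf I}_j$. Then $X_j=(\hat{\mathbf I}_j,Y_j)$ is adapted and always satisfies eq. (17).

Let $\psi$ be bounded, of mean zero, and Hölder in $\mathbf I$ uniformly in $Y$. Put $\chi=\sum_{n\ge0}\mathcal P^n\psi$, so that $\chi-\mathcal P\chi=\psi$. The evolution of $Y$ does not involve $\mathbf I$, so the Hölder constant of $\mathcal P^n\psi$ is at most $C^{n+1}$. Together with the exponential decay, this makes $\chi$ Hölder in $\mathbf I$ with some exponent $\gamma\in(0,1]$. The variables

$$d_{j+1}=\chi(K_{f(y_j^*)}\hat{\mathbf I}_j,Y_{j+1})-\mathcal P\chi(X_j)$$

are bounded martingale differences. Telescoping and eq. (17) give

$$\sum_{i<j}\psi(X_i)=\sum_{i=1}^jd_i+O(1+j\epsilon_1^\gamma).\tag{18}$$

In particular, these sums are $o(m)$ in probability, uniformly for $j\le m$.

*Proof of Theorem 2(a).* Apply eq. (18) to $\mathbf b(\mathbf I,Y)=K_{f(y)}\mathbf I-\mathbf I$, which has mean zero because $f$ is odd. Write $\boldsymbol\chi$ and $\mathbf d_j$ for the resulting vectors. Since $\epsilon_1$ is a constant times a positive power of $\delta$, we can choose $c_0$ so that $T\le\epsilon_1^{-\min(\beta/2,\gamma)}$. Then

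$$\hat{\mathbf I}_j-\hat{\mathbf I}_0=\sum_{i=1}^j\mathbf d_i+o(\sqrt T).$$

The conditional covariance of $\mathbf d_{j+1}$ is $\mathcal P(\boldsymbol\chi\boldsymbol\chi^{\mathsf T})-(\mathcal P\boldsymbol\chi)(\mathcal P\boldsymbol\chi)^{\mathsf T}$ evaluated at $X_j$. This function is bounded and Hölder in $\mathbf I$. Denote its mean by $D/W$. By eq. (18), the first $\lfloor2WTt\rfloor$ conditional covariances sum to $2DTt+o(T)$ in probability.

The functional central limit theorem for bounded martingale differences [15] now gives Brownian motion with covariance $2Dt$. By eq. (15), the number of visits before time $tT/\delta$ is $2WTt+o(T)$ uniformly in $t$, so the limit also holds in real time.

Suppose $\mathbf e\cdot D\mathbf e=0$ with $\mathbf e\neq0$. Since $\rho>0$, the function $\Psi=\mathbf e\cdot(\mathbf I+\boldsymbol\chi)$ on $\mathbb R^2\times[0,1)$ satisfies

$$\Psi(K_{f(y)}\mathbf I,Y')=\Psi(\mathbf I,Y)$$

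for almost all $(\mathbf I,Y,Y')$. It is therefore independent of its second argument, and constant by Lemma 3(b). This is impossible because $\boldsymbol\chi$ is bounded. ∎

*Proof of Theorem 1 for a confined layer.* Let $\psi(\mathbf I)$ be smooth with mean zero. By eqs. (15) and (17), $\mathcal A_{\lfloor T/\delta\rfloor}\psi$ differs by $o(1)$ in probability from

$$\frac1{2WT}\sum_{j<2WT}\tau_j\,\psi(K_{f(y_j^*)}\hat{\mathbf I}_j).$$

By the law of large numbers, replacing $\tau_j$ with $\min(\tau_j,R)$ causes a limiting error that vanishes as $R\to\infty$. Replacing this in turn with its conditional mean $\tau_R(Y_j)$ changes the sum by a martingale with bounded increments. The function $\tau_R(Y)\psi(K_{f(y)}\mathbf I)$ has mean zero, so its average tends to zero by eq. (18). Thus $\mathcal A_{\lfloor T/\delta\rfloor}\psi\to0$ in probability and, being bounded, in $L^2$. Equation (16) completes the proof. ∎

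### E. LSID in a Gaussian layer

Here $W\to\infty$, so most visits occur in the tails of the profile. These barely move the actions, but Proposition 1 applies to them as well.

*Proof of sufficiency in Theorem 3(a).* Let $H\ge0$ be continuous with compact support in $[0,T)\times\mathbb R$. Put $H_j=H(j/(2W),y_j^*)$ and

$$\pi_j=\mathbb E\big[1-e^{-H_j}\mid\mathcal G_{j-1}\big]=\frac1{2W}\int\big(1-e^{-H(j/(2W),w)}\big)\,\rho\Big(Y_{j-1},\frac12+\frac w{2W}\Big)\,dw .$$

Then $\pi_j\le C/W$, and $\sum_{j\le m}\pi_j$ is bounded. The function $\rho(\cdot,\frac12)$ has mean 1. Continuity of $\rho$ and the law of large numbers give

$$\sum_{j=1}^m\pi_j\to\iint(1-e^{-H})\,dt\,dw$$

in probability, uniformly in $Y_0$. The product $\prod_{j=1}^me^{-H_j}/(1-\pi_j)$ is bounded and has conditional mean 1 given $\mathcal G_0$. Hence

$$\mathbb E\big[e^{-\sum_jH_j}\mid\mathcal G_0\big]\to\exp\Big(-\iint(1-e^{-H})\,dt\,dw\Big).$$

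This is the Laplace functional of a unit Poisson process independent of $\mathbf I_0$.

Equation (15) transfers the limit to the points $(\delta n_j,y_j)$. The visit $j=0$ is negligible by eq. (5), because $\delta n_0\to0$. All other points have $|w_n|\ge W\to\infty$. Finally, the terms of $S_{\lfloor t/\delta\rfloor}$ with $|w_n|>R$ have expected total modulus at most $t\int_{|w|>R}|f|$. So $S_{\lfloor t/\delta\rfloor}$ converges to the sum of $f$ over the Poisson points, which has mean zero and variance $\sigma^2t$. ∎

*Proof of Theorem 2(b).* We have $|K_s\mathbf I-\mathbf I|\le C|s|$ and $\|DK_s\|\le e^{C|s|}$. On a fixed time interval, omitting from the composition all kicks with $|w_n|>R$ changes the actions by at most

$$C\exp\Big(C\sum_n|f(w_n)|\Big)\sum_{|w_n|>R}|f(w_n)|.$$

By eq. (5) this tends to zero in probability as $R\to\infty$, uniformly in $\delta$. The same bound defines $\mathbf J_t$ as the composition of the kicks at all the Poisson points. For fixed $R$, the path is almost surely a continuous function of $\mathbf I_0$ and finitely many points, in the Skorokhod topology. This proves convergence.

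The semigroup $e^{t\mathcal L}$ is a contraction on $L^2(\mathbb T^2)$. It preserves $C^1$, because $\exp(C\sum|f|)$ has finite Poisson expectation. So $C^1$ is a core for the generator (3). Area preservation gives, for real $\psi$,

$$-\langle\psi\,\mathcal L\psi\rangle=\mathcal E(\psi):=\frac12\int\|\psi\circ K_{f(w)}-\psi\|_{L^2}^2\,dw .$$

For $\psi$ of mean zero, Lemma 3(a) gives $\|\psi\|_{L^2}^2\le C\|\psi-\Pi\psi\|_{L^2}^2\le C\mathcal E(\psi)$. Therefore

$$\|e^{t\mathcal L}\psi\|_{L^2}\le e^{-ct}\|\psi\|_{L^2}.\tag{19}$$

The drift $\mathbf b=\int(K_{f(w)}\mathbf I-\mathbf I)\,dw$ has mean zero, so $\boldsymbol\chi=\int_0^\infty e^{t\mathcal L}\mathbf b\,dt$ solves $\mathcal L\boldsymbol\chi=-\mathbf b$. Put $\Psi=\mathbf e\cdot(\mathbf I+\boldsymbol\chi)$. Then $\Psi(\mathbf J_t)-\Psi(\mathbf J_0)$ is a martingale with stationary ergodic increments and variance $2t\mathcal E(\Psi)$. The martingale central limit theorem [15] gives a Gaussian limit with $\mathbf e\cdot D\mathbf e=\mathcal E(\Psi)$. If this vanished for some $\mathbf e\ne0$, Lemma 3(b) would make $\Psi$ constant, contradicting the periodicity of $\boldsymbol\chi$.

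A kick changes the first action by $a_1f(w)g_1(I_2)$, where $I_2$ is the value before the kick. Since $\int f=0$, the first component of $\mathbf J_t-\mathbf J_0$ is a martingale with variance $a_1^2\langle g_1^2\rangle\sigma^2t$.

For the second component we reverse time. The kicks preserve area, so $\mathbf J_t$ is uniform on $\mathbb T^2$ and independent of the Poisson points. Undoing a kick changes the second action by $-a_2f(w)g_2(I_1')$, and in reversed time $I_1'$ is the value before the jump. The same argument gives variance $a_2^2\langle g_2^2\rangle\sigma^2t$. This proves eq. (4). ∎

*Proof of Theorem 1 for a Gaussian layer.* For smooth $\psi(\mathbf I)$ of mean zero, $\mathcal A_{\lfloor t/\delta\rfloor}\psi$ is bounded and converges in law to $t^{-1}\int_0^t\psi(\mathbf J_s)\,ds$. By eq. (19) the limit has mean square at most $C/t$. Apply eq. (16) and let $t\to\infty$. ∎

### F. LSID below the threshold

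Let $w_n^0$ be the orbit without kicks, with frequency $\omega=\Omega(\mathbf I_0)$, and regard $w$ as a coordinate on a circle of length $1/\delta$. For $n\le t/\delta$, eq. (2) gives

$$\operatorname{dist}(w_n,w_n^0)\le C\kappa t\sum_{l<n}|f(w_l)|.\tag{20}$$

*Proof of necessity in Theorem 3(a).* Suppose $\kappa$ is bounded along a subsequence, and fix a large $t$. We adapt the channel argument for the Lorentz gas [16].

Take $\omega$ within $\delta^2$ of a fraction $p/q$ with $q\le1/(8t\delta)$. These intervals are disjoint and have total length at least $c/t^2$. At least half of the initial angles lie at distance $2t\delta$ or more from $\frac12+q^{-1}\mathbb Z$. For such initial points, $|w_n^0|\ge t$ for all $n\le t/\delta$.

The sum of $\sup_{|w-w_n^0|\le1}|f(w)|$ over those $n\le t/\delta$ with $|w_n^0|\ge t$ has expectation at most $Cte^{-9(t-1)^2/2}$. It therefore exceeds $e^{-t}$ with probability at most $e^{-t}$. Otherwise, for the initial points above, induction in eq. (20) gives $\operatorname{dist}(w_n,w_n^0)\le C\kappa te^{-t}<1$.

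Hence $[0,t]\times[-1,1]$ contains no point $(\delta n,w_n)$ with probability at least $c/t^2-e^{-t}$. For large $t$ this exceeds the Poisson value $e^{-2t}$. ∎

*Proof of Theorem 3(b).* By eqs. (5) and (20), $\max_{n\le t/\delta}\operatorname{dist}(w_n,w_n^0)\to0$ in probability. Since $f$ has bounded variation, the expected sum of its oscillations on the intervals $[w_n^0-\eta,w_n^0+\eta]$ is $O(\eta t)$. We may therefore replace $w_n$ with $w_n^0$. We may also replace $f$ with its periodization, at a cost $o(1)$.

The resulting function of $\theta$ has Fourier coefficients with $c_0=0$ and

$$|c_l|=\delta|\hat f(l\delta)|\le C\min(\delta,1/|l|).$$

The modes $|l|>t/\delta$ contribute a mean square of at most $(t/\delta)\sum_{|l|>t/\delta}|c_l|^2\le C$.

Put $F=\sum_{|l|\le t/\delta}|c_l|$, and let $\|\cdot\|$ denote distance to the nearest integer. Exclude the frequencies with $\|l\omega\|<|c_l|/R$ for some $0<|l|\le t/\delta$. They have measure at most $2F/R$. On the remaining frequencies, Parseval's identity and summation of the geometric series bound the mean square of the low modes by

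$$\sum_{|l|\le t/\delta}2|c_l|^2\int_{|c_l|/R}^\infty\frac{dx}{4x^2}=\frac{RF}2 .$$

Chebyshev's inequality gives a total probability of at most $C(1+F)/R$. In every case $F\le C\ln t$. For finite $k$, $f$ is a Schwartz function and $F\le C$. ∎

## III. Discussion

Theorem 3 identifies $a/\delta^2$, rather than the shear rate $a/\delta$, as the measure of sharpness. A kick changes the frequency by about $a$. During the $1/\delta$ periods before the next encounter the angle therefore shifts by about $a/\delta$, and this must be compared with the layer width $\delta$.

Above the threshold, smooth and discontinuous shears both give normal diffusion. In a Gaussian layer, smoothness affects the diffusivities (4) only through $\int f^2$. For the model of Ref. [3], $D_{ii}=9a_i^2\sigma^2/16$ per unit of $t=\delta n$. This increases continuously with $k$ to $27a_i^2/(32\sqrt\pi)$. Below the threshold, the limiting displacement in units of the amplitude is bounded in probability for a smooth shear, and grows at most logarithmically for a discontinuous one. Kesten's theorem for the sawtooth function [17] suggests that the logarithm is attained, but we have proved only the upper bound.

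Large jumps in two directions are not enough for 3D diffusion. If $g_{1,2}$ were constant, $a_2g_2I_1-a_1g_1I_2$ would be conserved at any amplitude. Conversely, when $g_{1,2}$ vary, Theorem 1 holds for every fixed positive ratio $a_2/a_1$, however small. In the thin-layer limit, the change from 2D to 3D transport reported in Ref. [3] is thus a crossover in observation time. For a Gaussian layer it occurs after about $1/(\delta a_2^2)$ periods.

The results are asymptotic, and the constants are too poor to certify the value $\delta=0.02$ used in Ref. [3]. Theorem 1 allows small regular islands and does not assert ergodicity at fixed $\delta$. For a Gaussian layer the diffusive limit is taken after $\delta\to0$, whereas for a confined layer the two limits are taken together. The valved fluid flow of Ref. [3] is not covered.

## IV. Conclusions

LSID generates 3D transport in a family of deterministic 2-action maps that includes the model for which it was proposed. As the layer thins, typical orbits equidistribute and both actions diffuse, for smooth and discontinuous shear alike. For the original model, the diffusivities of both actions are explicit, and encounters with the layer become fully random exactly when $a\gg\delta^2$.

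It remains to extend the joint diffusive limit to polynomially long times for Gaussian layers, where occasional kicks of size about $\delta^2$ must be controlled. Further work should also include weak perturbations outside the layer, so that LSID and resonant dispersion can be compared in a single system.
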